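# Asymmetric Number Partitioning with Split Items and Any Number of Bins

Claude

*Autonomous unpublished manuscript*

**Abstract.** In number partitioning with split items, $m$ items are distributed among $n$ bins with given ratios, and at most $s$ items may be divided. Bismuth, Segal-Halevi and Shapira proved that, for each fixed $n\ge3$, the problem is polynomial when $s\ge n-2$ and NP-hard otherwise. Their algorithm is weakly polynomial, and it is exponential in $n$.

We solve the case $s\ge n-2$ with $O(m+n)$ arithmetic operations, where $n\geq3$ is part of the input. The result covers the asymmetric min-max and max-min objectives and the associated decision problem with an interval target.

We then treat every $1\le s\le n-2$. Let $d=n-1-s$. For fixed $d$ and unbounded $n$, we reduce the problem to polynomially many problems with at most $d$ bins and no split items. This gives an exact algorithm with running time $\mathrm{poly}(m,n)\cdot x_{\max}^{d-1}$, where $x_{\max}$ is the largest item, and an FPTAS with running time $\mathrm{poly}(m,n)\cdot(1/\epsilon)^{d-1}$. A converse reduction shows that the best possible exponent of $x_{\max}$ for the decision problem equals that of ordinary $d$-way partitioning.

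## 1 Introduction

Dividing numbers evenly among $n$ bins is NP-hard, but it becomes trivial when $n-1$ of the numbers may be cut into pieces. This paper studies how the difficulty changes between these two extremes.

The input is a list $\mathcal X=(x_1,\dots,x_m)$ of positive integers, called *items*, and a list $\mathcal R=(r_1,\dots,r_n)$ of positive integer *ratios*, one per bin. The *relative sum* $b_i$ is the total size in bin $i$ divided by $r_i$. Write
$$A=\sum_i r_i,\qquad S=\frac1A\sum_j x_j,\qquad M=\frac{x_{\max}}A .$$
A partition is *perfect* if every $b_i$ equals $S$. An item is *split* if it is divided among two or more bins. We study the following problems from [1, 2], now with $n$, $s$ and $u$ in the input.

> **AsymMinMax-SplitItem** and **AsymMaxMin-SplitItem**: Among partitions with at most $s$ split items, minimize $\max_i b_i$ or maximize $\min_i b_i$, respectively.

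> **AsymDec-SplitItem**: Is there a perfect partition with at most $s$ split items?

> **AsymDec-Inter**: Given a rational $u\ge0$, is there a partition with no split items and $\max_i b_i\le S+uM$?

The prefix Asym is dropped when all ratios are 1. **Dec-Part**$[d]$ asks for a perfect partition into $d$ identical bins with no split items.

For example, suppose three heirs with ratios $(13,4,3)$ inherit four houses worth 5 each, and only one house may be jointly owned. No perfect partition exists. The min-max optimum gives three houses to the first heir. The max-min optimum gives one house to the second heir and divides the rest proportionally between the other two.

For $s\ge n-1$, the *cut-the-line* algorithm finds a perfect partition: it lays the items end to end and makes $n-1$ cuts. The main theorem of [2] lowers the threshold for tractability by one. For fixed $n\ge3$, it solves AsymDec-Inter with $u\ge n-2$, and hence AsymMinMax-SplitItem with $s\ge n-2$, in time $\mathrm{poly}(m,\log\sum_j x_j)$. The algorithm combines several approximation schemes, and its authors point out that it is exponential in $n$. Below the threshold, they prove NP-completeness and give an FPTAS for fixed $n$. We know of no later improvement.

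**Contribution.** We show that the difficulty is governed by
$$d:=n-1-s,$$
and that the number of bins contributes only a polynomial factor. For Inter, take $s=\lfloor u\rfloor$. The main theorem of [2] concerns $d=1$, and we solve this case in linear time for all $n\ge3$. For every fixed $d$ and every $s\ge1$, we show that $n$ bins with $s$ split items behave like $d$ bins with none.

Table 1 lists the results. Running times count arithmetic operations and comparisons on numbers of polynomial bit length.

| Problem | Bound | Previously | This paper ($n$ in the input) |
|---|---|---|---|
| Inter | $u\ge n-2$ | Weakly polynomial, fixed $n$ [2] | $O(m+n)$ (Thm. 1) |
| SplitItem, both objectives | $s\ge n-2$ | Weakly polynomial, fixed $n$ [2]; see Remark 1 | $O(m+n)$ (Thm. 3) |
| Inter and SplitItem, exact | $s\ge1$, fixed $d$ | $\mathrm{poly}(m)\,x_{\max}^{n-1}$, fixed $n$ (standard dynamic program) | $\mathrm{poly}(m,n)\,x_{\max}^{d-1}$ (Thms. 2, 4) |
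| SplitItem, approximate | $s\ge1$, fixed $d$ | FPTAS for min-max, fixed $n$ [2] | $\mathrm{poly}(m,n)\,(1/\epsilon)^{d-1}$, both objectives (Thm. 4) |
| Decision versions, hardness | $s\ge1$, fixed $d\ge2$ | NP-complete [2] | Same optimal exponent of $x_{\max}$ as Dec-Part$[d]$ (Thm. 5) |

*Table 1: Results for $n\ge3$ bins.*

**Techniques.** The linear-time algorithm packs greedily. If it gets stuck, every bin still has enough room to absorb any exchange of two packed items. One sequence of exchanges then completes the packing, unless a pigeonhole argument shows that no packing exists.

For general $d$, we find an optimal solution in which at most $d$ bins need exact treatment. Their items form $O(d^2)$ intervals of the sorted list. The other bins tolerate rounding, and all but $O(d)$ of them can be filled one after another.

We use three ideas from [1, 2]. Only the largest items need to be split. Difficult instances have nearly equal big items, with the smallest of them in the fullest bins. Such items are best measured by their distance from the largest size.

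## 2 Related Work

**Bounded splitting in fair division:** The threshold $n-2$ was established for identical bins by Bismuth, Makarov, Segal-Halevi and Shapira [1], and extended to asymmetric bins in [2]. For a fixed number of agents with non-degenerate valuations, Sandomirskiy and Segal-Halevi [3] minimize sharing among fair and fractionally Pareto-optimal allocations. Bismuth, Bliznets and Segal-Halevi [4] decide proportionality with one shared item for three agents with equal-sum generalized binary valuations.

**Load balancing:** Cut-the-line is McNaughton's rule [5]. For a fixed number of machines, rounding a dynamic program gives an FPTAS [6, 7], and we use that method here. Buchem, Rohwedder, Vredeveld and Wiese [8] achieve additive error $\epsilon x_{\max}$ on any number of identical machines. Their local search, like ours, swaps jobs of similar size while preserving the number of jobs on each machine. Choosing an optimum that minimizes a sum of squares is a standard device; see, for example, [9].

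**Pseudo-polynomial partitioning:** The classical dynamic program for $d$ bins has exponent $d-1$ in the magnitude of the numbers. Bringmann, Dürr and Węgrzycki [10] note that it has not been improved since the 1960s, and they prove lower bounds under the Exponential Time Hypothesis. Refutations of that hypothesis have since been announced (see [11]). Our equivalence in Theorem 5 uses no complexity hypothesis.

## 3 Partition with Interval Target

We work with a slightly more general problem. There are items $y_1,\dots,y_p$ with largest size $W$, and bins with rational capacities $c_1,\dots,c_n\ge0$. We use the same symbol for an item and its size.

An *assignment* puts each item whole into one bin. It gives bin $i$ a *load* $\ell_i$ and a *free space* $f_i=c_i-\ell_i$. It is a *packing* if every $f_i\ge0$. The *slack* of the instance is
$$\sigma=\sum_i c_i-\sum_j y_j .$$
AsymDec-Inter asks for a packing of $\mathcal X$ with $c_i=r_i(S+uM)$. Its slack is $\sigma=uW$.

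**Lemma 1.** *Suppose items of size at most $W$ are to be packed in $k$ bins, with slack at least $(k-1)W$. Then Next-Fit finds a packing, for any order of the items and bins.*

*Proof.* Next-Fit leaves a bin only when the current item does not fit, so it wastes less than $W$ in each of the first $k-1$ bins. The remaining items therefore fit in the last bin. ∎

### 3.1 AsymDec-Inter: a linear-time algorithm for $n\ge3$ and $u\ge n-2$

In this subsection, $n\ge3$ and $\sigma\ge(n-2)W$.

**Definition 1.** An *obstruction* is a set $B$ of items together with nonnegative integers $a_1,\dots,a_n$ such that $\sum_i a_i=|B|-1$ and, for every $i$,
$$L_i:=\text{the sum of the $a_i+1$ smallest items of }B\;>\;c_i .$$

Every assignment puts at least $a_i+1$ items of $B$ in some bin $i$, whose load is then at least $L_i$. So an obstruction rules out a packing. We will see that every negative instance has an obstruction.

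**Lemma 2.** *Suppose some of the items are packed, and an unpacked item $z$ fits in no bin. Let $U$ be the total size of the other unpacked items. Then every bin $j$ has $f_j>(W-z)+U$.*

*Proof.* The free spaces sum to $\sigma+z+U$, and each is smaller than $z$. Hence
$$f_j>\sigma+z+U-(n-1)z\ge(n-2)(W-z)+U\ge W-z+U.\qquad∎$$

Call an item *big* if it exceeds $W/3$, and *small* otherwise. Let $Z$ consist of the six smallest big items, or of all big items if there are fewer than six.

**Algorithm 1** (packing or obstruction)

1. List the big items outside $Z$ in any order, then $Z$ in nonincreasing order, then the small items in any order.
2. Following this list, put each item in a bin that has room for it. If all items are placed, return the packing.
3. Otherwise, stop at the first item $z$ that fits nowhere. Let $a_i$ be the number of items in bin $i$, and let $B$ consist of $z$ and the placed items. Compute $L_1,\dots,L_n$.
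4. If $L_i>c_i$ for all $i$, return the obstruction.
5. Fix $i$ with $L_i\le c_i$. Let $D$ be a set of $a_i$ smallest items of $B\setminus\{z\}$.
6. While $f_i<z$, swap an item of bin $i$ that is not in $D$ with an item of $D$ that is not in bin $i$.
7. Put $z$ in bin $i$, put all remaining items in any one other bin, and return the packing.

**Theorem 1.** *If $n\ge3$ and $\sigma\ge(n-2)W$, Algorithm 1 returns a packing or an obstruction in $O(p+n)$ time. In particular, AsymDec-Inter with $n\geq 3$ and $u\ge n-2$ is solvable in $O(m+n)$ time.*

*Proof.* We first show that step 2 can get stuck only at an item of $Z$. The total free space always equals $\sigma$ plus the size of the unplaced items.

- When a big item outside $Z$ is considered, the six items of $Z$ are unplaced. The total free space exceeds $(n-2)W+2W=nW$, so some bin has free space at least $W$.
- When a small item is considered, the total free space is at least $(n-2)W\ge nW/3$. So some bin has free space at least $W/3$.

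Thus $z\in Z$ in step 3, and all items of $B$ have sizes in $[z,W]$. Step 4 is correct by Definition 1.

In step 6, bin $i$ always holds $a_i=|D|$ items. If it holds exactly $D$, then $f_i=c_i-(L_i-z)\ge z$. So a swap is available whenever $f_i<z$, and the loop ends after at most $a_i$ swaps.

A swap increases the load of one bin $j\ne i$ by an amount in $[0,W-z]$. Hence $z$ never fits in a bin other than $i$, and Lemma 2 applies before each swap. After the swap, every bin other than $i$ therefore has free space greater than $U$, and the load of bin $i$ has not increased. So each swap preserves feasibility, and step 7 produces a packing.

For the running time we use linear-time selection [12], which finds $Z$ and $D$. In step 2, each item of $Z$ scans all bins. The other big items share a pointer that skips bins with free space below $W$. The small items share a second pointer that skips bins with free space below $W/3$. Free spaces only decrease in this step, so neither pointer needs to move back.

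To compute the $L_i$, bucket-sort the bins so that $a_1\ge\dots\ge a_n$. Select the $a_1+1$ smallest items of $B$, then the $a_2+1$ smallest of those, and so on. The total cost is $O(|B|+\sum_i(a_i+1))=O(p+n)$. Finally, step 6 is one pass through two lists. ∎

### 3.2 AsymDec-Inter: a reduction to $d$ bins for $u\ge1$

Let $1\le s\le n-2$ be an integer, and put $d=n-1-s$ and $K=(d+1)(d+2)$. Sort the items so that $y_1\ge\dots\ge y_p$.

To handle the max-min objective later, we allow bins to overflow. Write $a^+=\max(a,0)$. The *unused capacity* and the *overflow* of an assignment are
$$\Phi=\sum_i f_i^+,\qquad \Omega=\sum_i(-f_i)^+ ,$$
and they satisfy $\Phi=\sigma+\Omega$. An assignment is *$c$-optimal* if it minimizes $\Omega$, or equivalently $\Phi$. Let $\Phi^*(c)$ be the minimum of $\Phi$. Then $\Phi^*(c)\ge\sigma$. If a packing exists, the $c$-optimal assignments are exactly the packings.

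#### 3.2.1 Structure of optimal assignments

The first lemma shows that, when the slack is large, most bins can be filled in a prescribed order.

**Lemma 3.** *Let $e\ge1$ be an integer. Suppose items of size at most $W$ can be packed in bins $1,\dots,k$, with slack at least $(k-1-e)W$. Then there are a packing and a set $J$ of at most $2e+1$ bins with the following property: if $i\notin J$, every item in bin $i$ is at least as large as every item in a later bin.*

*Proof.* We may assume there is at least one item. Take the packing whose load vector is lexicographically largest, and let $b$ be its last nonempty bin. For $i<b$, every item in a later bin is larger than $f_i$, since otherwise it could be moved to bin $i$. In particular, $f_i<W$. Call a bin $i<b$ *tight* if $f_i\le W/2$, and *open* otherwise.

All items after the first open bin exceed $W/2$. Let $i$ be any other open bin. Suppose an item $x$ in bin $i$ is smaller than an item $y$ in a later bin. Then $y-x<W/2<f_i$, so swapping them gives a lexicographically larger packing, a contradiction. Thus the required property can fail only at the tight bins and the first open bin. If there are fewer than $2e$ tight bins, we are done.

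Otherwise, let $h$ be the $(2e)$-th tight bin. Bins $1,\dots,h$ have total free space at most $(h-e)W$. So bins $h+1,\dots,k$, with their items, have slack at least $(k-h-1)W$. By Lemma 1, we can repack these items by Next-Fit in nonincreasing order. The property now holds at every bin after $h$, and it is unaffected at the other bins. Let $J$ consist of the first $2e$ tight bins and the first open bin, if there is one. ∎

Our main structural lemma follows.

**Lemma 4.** *Suppose $\Phi^*(c)\ge sW$. Then there exist a $c$-optimal assignment, a partition of the bins into sets $E,H,F$, a subset $J\subseteq F$, and an item size $z$, such that $|E|\le d$, $|E|+|H|=d+1$, $|J|\le2d+3$, and the following hold.*

*(a) The indices of the items in the bins of $E$ form at most $K+2$ intervals. Every nonempty bin of $E$ has $c_i\ge W/n$.*

*(b) Every bin of $H$ holds only items of size at least $z$, and has $f_i\ge(W-z)/K$.*

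*(c) Every nonempty bin of $F$ has $f_i\ge W/n$.*

*(d) If $j<j'$ and the items $y_j,y_{j'}$ lie in bins $i,i'\in F\setminus J$ respectively, then $i\le i'$.*

*Proof.* Among the $c$-optimal assignments, take one that minimizes $\sum_i f_i^2$. It has the following property.

> $(*)$ No move or swap of items transfers a net load $\tau$ from a bin $i$ to a bin $i'$ with $0<\tau<f_{i'}-f_i$.

Indeed, such a transfer replaces $f_i,f_{i'}$ by two numbers with the same sum that lie strictly between them. By convexity, $\Phi$ does not increase and $\sum_i f_i^2$ decreases.

Rank the bins by free space, and let $\phi_1\le\dots\le\phi_n$ be the sorted free spaces. Then $\phi_n\ge\Phi/n\ge W/n$. By $(*)$,
$$\phi_n\le f_i+y\qquad\text{for every item $y$ in bin $i$.}\tag{1}$$
In particular, every nonempty bin has $c_i\ge\phi_n\ge W/n$.

Let $\eta=\phi_{d+1}$. For an item $y$ in a bin of rank at most $d+1$, inequality (1) gives $\phi_n\le\eta+y$. Therefore
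$$sW\le\Phi\le(d+1)\eta^++s(\eta+y).$$
If $\eta<0$, the bin of rank $d+1$ contains such an item, and the right side is less than $sW$. So $\eta\ge0$, and $s(W-y)\le n\eta$. Put $g=\eta/(d+1)$. Since $n/s\le d+2$, we obtain
$$W-y\le Kg\qquad\text{for every item $y$ in a bin of rank at most }d+1.\tag{2}$$

Set $\phi_0=0$. There is a $t\in\{0,\dots,d\}$ with
$$\phi_{t+1}\ge\phi_t^++g.\tag{3}$$
For $\eta=0$, take $t=d$. For $\eta>0$, the $d+1$ differences $\phi_{t+1}^+-\phi_t^+$ sum to $\eta$, so one of them is at least $g>0$. Let $E$ be the bins of ranks $1,\dots,t$, let $H$ be those of ranks $t+1,\dots,d+1$, and let $F$ be the remaining $s$ bins.

**For (a),** let $Y$ be the set of items in $E$. Permute equal items so that, within each size, the items of $Y$ have the last indices. Call $j$ a *break* if $y_j\in Y$ and $y_{j+1}\notin Y$. At a break we have $y_j>y_{j+1}$, so $(*)$ and (3) give $y_j-y_{j+1}\ge g$.

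The sizes $y_j$ at successive breaks thus decrease strictly, and by at least $g$. By (2), they all lie in $[W-Kg,W]$. So there are at most $K+1$ breaks; when $g=0$ there is at most one. Every maximal interval of $Y$ ends at a break or at $p$, which proves (a).

**For (b),** let $z$ be the smallest size in the bins of $H$, or $z=W$ if they are all empty. By (3) and (2), every bin of $H$ has $f_i\ge g\ge(W-z)/K$.

**For (c),** let $i\in F$ be nonempty. Then $f_i\ge\phi_{d+2}\ge0$, and $\phi_n\le f_i+W$ by (1). Hence
$$sW\le\Phi\le(d+2)f_i+(s-1)(f_i+W)=nf_i+(s-1)W ,$$
which gives $f_i\ge W/n$.

**For (d),** we repack the items within $F$. These bins have the $s$ largest free spaces, all nonnegative, so
$$\sum_{i\in F}f_i\ge\frac sn\,\Phi\ge\frac{s^2}{n}W=\Big(s-\frac{s(d+1)}n\Big)W\ge(s-d-1)W .$$
By (c), their items fit in the reduced capacities $(c_i-W/n)^+$. The reduction removes at most $W$ in total, so the remaining slack is at least $(s-1-(d+1))W$.

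Apply Lemma 3 to these capacities, with $e=d+1$ and with the bins in their original order. It gives a new packing of $F$ and a set $J$ of at most $2d+3$ bins. After permuting equal items among the bins of $F\setminus J$, property (d) holds. The reduced capacities preserve (c). The bins of $E\cup H$ are untouched and no bin of $F$ overflows, so the assignment remains $c$-optimal. ∎

#### 3.2.2 Complete algorithm

A *template* consists of a set $E$ of at most $d$ bins, a set $Y$ of items, and an assignment of the items outside $Y$ to the bins outside $E$. A *completion* of the template assigns $Y$ to $E$.

We generate templates from an estimate $\hat c\ge0$ of the capacities, because in the optimization problems the true capacities depend on the unknown optimum.

Let $\gamma=W/(2np)$. The *rounded load* of a bin is the sum of $\gamma\lceil y/\gamma\rceil$ over its items. Given $z$, the *profile* of a bin whose items lie in $[z,W]$ is the pair
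$$\Big(\text{number of items},\ \ \sum_{y\text{ in the bin}}\Big\lfloor Kp\,\frac{W-y}{W-z}\Big\rfloor\Big).$$
The second entry is defined as 0 when $z=W$. Two sets of items with the same profile have total sizes differing by at most $(W-z)/K$.

Fix sets $E,H,F,J$ of bins and a size $z$. An assignment of some items to $H\cup F$ is *admissible* if:

- the bins of $H$ receive only items of size at least $z$;
- every bin $i\in F$ has rounded load at most $\hat c_i$;
- property (d) of Lemma 4 holds.

Its *signature* records the profile of each bin of $H$, the rounded load of each bin of $J$, and the index and rounded load of the last nonempty bin of $F\setminus J$, if any.

**Algorithm 2** (templates for $\hat c$)

Repeat the following for all $E,H,F,J$ with the cardinalities in Lemma 4, all item sizes $z$, and all sets $Y$ formed by at most $K+2$ intervals of items.

1. Start with the empty assignment.
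2. Process the items outside $Y$ by increasing index. Extend each stored assignment by the current item in every admissible way, and keep one assignment per signature.
3. Output each final assignment, together with $E$ and $Y$.

**Lemma 5.** *Algorithm 2 runs in time $(np)^{O(d^2)}$. Suppose $\Phi^*(c)\ge sW$ and $\hat c_i\le c_i\le\hat c_i+W/(2n)$ for all $i$. Then some output template has a $c$-optimal completion in which every nonempty bin of $E$ has $c_i\ge W/n$.*

*Proof.* There are $n^{O(d)}p^{O(d^2)}$ choices in the outer loop. A signature has $O(d)$ entries. Each takes $O(n^2p^2)$ values, since $K\le n^2$. This gives the running time.

The signature determines which placements of the next item are admissible, and which signatures they produce. By induction, step 2 keeps a representative of every signature that an admissible assignment can attain.

Let $Q$ be the assignment from Lemma 4, and consider the iteration that matches it. By (c), a nonempty bin $i\in F$ has rounded load at most
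$$c_i-W/n+p\gamma=c_i-W/(2n)\le\hat c_i .$$
So the part of $Q$ outside $E$ is admissible, and the algorithm outputs an assignment with the same signature.

In that assignment, no bin of $F$ overflows, because $\hat c\le c$. No bin of $H$ overflows either, by (b) and the equality of profiles. Completing the template as in $Q$ therefore gives the same overflow as $Q$. The claim about $E$ follows from (a). ∎

**Theorem 2.** *Let $1\le s\le n-2$ and $d=n-1-s$. Given a packing instance with $\sigma\ge sW$, one can compute in time $(np)^{O(d^2)}$ a list of subinstances, each consisting of some of the items and at most $d$ of the bins, such that the instance has a packing if and only if some subinstance does.*

*In particular, AsymDec-Inter with $u\ge s$ is solvable in time $(mn)^{O(d^2)}x_{\max}^{d-1}$.*

*Proof.* Run Algorithm 2 with $\hat c=c$. List the pairs $(Y,E)$ of the templates that have no overflow outside $E$. A packing of a listed subinstance completes its template to a packing. Conversely, if a packing exists, Lemma 5 gives a template that can be completed to a packing.

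The loads of the bins of $E$ have a known sum. So the standard dynamic program lists all their attainable load vectors, with a witness for each, using at most $(pW+1)^{d-1}$ states per item. ∎

## 4 Partition with Split Items

We pass from split items to packings through a lemma of [1, 2], whose short proof we recall.

**Lemma 6** ([1, 2])**.** *The bin sums of any partition with at most $s$ split items can also be attained by splitting only items from a fixed set of $s$ largest items.*

*Proof.* If an item $x$ outside the set is split, then some item $y\ge x$ of the set lies whole in a bin. Put $x$ whole in that bin, and use a portion of $y$ of size $x$ to replace the former pieces of $x$. Repeat as long as necessary. ∎

If $s\ge m$ or $s\ge n-1$, cut-the-line gives a perfect partition, so assume neither holds. Remove the $s$ largest items, and let $V$ be their total size. Call the remaining items $y_1,\dots,y_p$, with largest size $W$. Then $V\ge sW$.

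A solution is now an assignment of the remaining items, followed by an arbitrary distribution of the volume $V$. For $T\ge0$, consider the capacities $c_i=r_iT$. Their slack is
$$\sigma=V+A(T-S).\tag{4}$$
An assignment can be extended to a partition with $\max_i b_i\le T$ exactly when it is a packing and $T\ge S$. It can be extended to one with $\min_i b_i\ge T$ exactly when $\Phi\le V$. For either objective, the best extension of a given assignment is found by sorting the values $\ell_i/r_i$ and raising the lowest ones to a common level.

### 4.1 Min-max and max-min in linear time for $s\ge n-2$

**Theorem 3.** *For $n\ge3$ and $s\ge n-2$, with $n$ part of the input, AsymMinMax-SplitItem and AsymMaxMin-SplitItem are solvable in $O(m+n)$ time.*

*Proof.* We may assume $s=n-2$. Remove the $s$ largest items by linear-time selection. Run Algorithm 1 with $c_i=r_iS$; the slack is $V\ge(n-2)W$. If it returns a packing, fill the free spaces with the removed items. The result is a perfect partition.

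Otherwise it returns an obstruction, with $L_i>r_iS$ for every $i$. Define
$$\beta_i=\frac{L_i}{r_i}>S,\qquad \alpha_i=\frac{AS-L_i}{A-r_i}<S .$$
Let $P_i$ be the following partition. Bin $i$ receives the $a_i+1$ smallest items of $B$. All other items of $\mathcal X$ are divided proportionally among the other $n-1$ bins by cut-the-line, which takes $n-2$ cuts. The largest relative sum of $P_i$ is $\beta_i$, and the smallest is $\alpha_i$.

By Lemma 6 and the obstruction, every partition with at most $n-2$ split items has a bin $i$ with sum at least $L_i$. Its largest relative sum is then at least $\beta_i$. The other bins hold at most $AS-L_i$ in total, so its smallest relative sum is at most $\alpha_i$.

Hence the min-max optimum is $\min_i\beta_i$ and the max-min optimum is $\max_i\alpha_i$. We choose the best index $i$ and construct $P_i$ in linear time. ∎

The same proof shows that one of $P_1,\dots,P_n$ minimizes the difference between the largest and smallest relative sums, and that one minimizes their ratio. For identical bins we also get a closed formula.

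**Corollary 1.** *Let $x_1\ge\dots\ge x_m$. With $n\ge3$ identical bins and $s=n-2$, the min-max optimum is the largest of $S$ and the numbers*
$$x_{kn-k}+x_{kn-k+1}+\dots+x_{kn-1},\qquad 1\le k\le (m+1)/n .$$

*Proof.* By Lemma 6, the $(k-1)n+1$ items $x_{n-1},\dots,x_{kn-1}$ may be assumed whole. Some bin receives $k$ of them, so each displayed number is a lower bound.

If the optimum exceeds $S$, take the obstruction from Theorem 3 and let $k=1+\min_i a_i$. The optimum is the sum of the $k$ smallest items of $B$. Since $B$ contains at least $(k-1)n+1$ of the items $x_{n-1},\dots,x_m$, this sum is at most the displayed number for $k$. ∎

**Remark 1.** With unequal ratios, the two objectives need not have a common optimum. In the example of Section 1, we have $(L_1,L_2,L_3)=(15,5,5)$, so
$$\beta=\left(\tfrac{15}{13},\tfrac54,\tfrac53\right),\qquad \alpha=\left(\tfrac57,\tfrac{15}{16},\tfrac{15}{17}\right).$$
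The max-min algorithm of [2] keeps the fullest bin of a min-max optimum and levels the others. Started from $P_1$, it returns $5/7$, whereas the optimum is $15/16$. Theorem 3 therefore also corrects that step for asymmetric bins.

### 4.2 An exact algorithm and an FPTAS for $s\ge1$

**Theorem 4.** *Let $1\le s\le n-2$ and $d=n-1-s$. Both AsymMinMax-SplitItem and AsymMaxMin-SplitItem can be solved*

*(a) exactly, in time $(mn)^{O(d^2)}\,x_{\max}^{d-1}$;*

*(b) within a factor $1+\epsilon$, for rational $0<\epsilon\le1$, in time $(mn)^{O(d^2)}(1/\epsilon)^{d-1}$.*

*Proof.* Let $T^*$ be the optimal value, and put $c_i=r_iT^*$. We first check three facts for each objective: $\Phi^*(c)\ge sW$, every $c$-optimal assignment extends to an optimal partition, and $|T^*-S|\le nW/A$.

**For min-max,** we have $T^*\ge S$, so $\Phi^*(c)\ge V\geq sW$ by (4). The $c$-optimal assignments are the packings, and they attain $T^*$. At $T=S+nW/A$ a packing exists by (4) and Lemma 1, so $T^*\le S+nW/A$.

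**For max-min,** we have $T^*\le S$ and $\Phi^*(c)\le V$. In fact $\Phi^*(c)=V\ge sW$, since otherwise $T^*$ could be increased by continuity. Every $c$-optimal assignment thus attains $T^*$.

To bound $T^*$ from below, suppose $T=S-nW/A$ is positive. Fill the bins in turn, leaving bin $i$ as soon as its load reaches $r_iT$. If all bins reach this level, place any remaining items arbitrarily; then $\Phi=0$. Otherwise the items run out with $\Omega\le nW$, and (4) gives $\Phi\le V$. In both cases $T^*\ge T$.

Now run Algorithm 2 with $\hat c_i=r_i\hat T$ for each of the $O(n^2)$ values
$$\hat T=\Big(S+\frac{jW}{2nA}\Big)^+,\qquad j=-2n^2,\dots,2n^2 .$$
One of them satisfies $0\le T^*-\hat T\le W/(2nA)$. Since $r_i\le A$, Lemma 5 applies to it. So some generated template has a $c$-optimal completion $Q$ in which every nonempty bin of $E$ has $c_i\ge W/n$.

**For (a),** list all attainable load vectors on $E$ for every template, as in Theorem 2. Extend each resulting assignment optimally with the volume $V$, and return the best partition. The loads of $Q$ are among those examined.

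**For (b),** do the same, but run the dynamic program on $E$ with the integer sizes $\lceil y/\theta\rceil$, where $\theta=\epsilon W/(np)$. It has at most $(p\lceil np/\epsilon\rceil+1)^{d-1}$ states per item. Evaluate each witness using the true sizes.

One witness $Q'$ agrees with $Q$ outside $E$ and has the same totals of rounded sizes on $E$. Write $\ell_i$ and $\ell_i'$ for the loads of $Q$ and $Q'$. Every $i\in E$ has $\ell_i'\le\ell_i+\epsilon W/n$, and a bin that is empty in $Q$ is also empty in $Q'$.

For min-max, this gives $\ell_i'\le(1+\epsilon)c_i$ for all $i$. So $Q'$ attains $(1+\epsilon)T^*$.

For max-min, the overflow grows by at most $\epsilon W\le\epsilon V$, so $Q'$ has $\Phi\le(1+\epsilon)V$. Consequently
$$\sum_i\Big(\frac{c_i}{1+\epsilon}-\ell_i'\Big)^+\le\frac1{1+\epsilon}\sum_i(c_i-\ell_i')^+\le V,$$
and $Q'$ attains $T^*/(1+\epsilon)$. ∎

## 5 Hardness Proofs

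We now show that the $d$-bin problem left by Theorem 2 cannot be avoided. The construction adapts the hardness reductions of [2] to arbitrary $d$ and $s$, and keeps track of the size of the numbers.

**Lemma 7.** *Let $d\ge2$ and $s\ge1$. An instance of Dec-Part$[d]$ with $q$ items of total size $dC$ can be transformed, in time polynomial in its length, $d$ and $s$, into an equivalent instance of Dec-SplitItem with $s$ split items, $n=s+d+1$ bins, $nq-1$ items, and largest item $(s+1)C$.*

*Proof.* We may assume that $C$ is an integer and that no item exceeds $C$, since otherwise the answer is no. Pad the list with zeros to obtain $z_1,\dots,z_{dq}$, and put $G=(s+1)C$. Create the $dq$ items $G-z_j$, and $(s+1)(q-1)+s$ further items of size $G$. Their total is $n(qG-C)$, so $S=qG-C$.

Remove $s$ of the further items. By Lemma 6, the new instance is positive exactly when the remaining $n(q-1)+d$ items can be packed in $n$ bins of capacity $S$.

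Suppose the original instance has a perfect partition. Pad each part with zeros to $q$ numbers. The corresponding items fill $d$ bins exactly. Each of the other $s+1$ bins can hold $q-1$ items of size $G$, so a packing exists.

Conversely, take a packing, and define the *deficit* of an item as $G$ minus its size. A bin with $q-1+t$ items, where $t\ge1$, has total deficit at least
$$(t-1)G+C\ge tC ,$$
and this inequality is strict for $t\ge2$. The values $t$ of these bins sum to at least $d$, while all deficits together sum to $dC$. So there are exactly $d$ such bins, each with deficit exactly $C$, and they contain every item of positive deficit. They give a perfect partition of the original instance. ∎

**Theorem 5.** *Fix an integer $d\ge2$ and a real $\lambda\ge0$, and let $N$ denote the input length. If one of the following can be solved in time $\mathrm{poly}(N)\,x_{\max}^{\lambda}$, then all three can.*

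*(i) Dec-Part$[d]$.*

*(ii) Dec-SplitItem for any one fixed $s\ge1$, with $n=s+d+1$.*

*(iii) Both AsymDec-SplitItem with $s=n-1-d$ and AsymDec-Inter with $u\ge n-1-d$, where $n\ge d+2$ is part of the input.*

*Proof.* Problem (ii) is a special case of (iii). Lemma 7 turns an algorithm for (ii) into one for (i), since it increases the largest item by a factor $O(q)$.

It remains to solve (iii) using (i). Both problems in (iii) are packing problems with slack at least $(n-1-d)W$. Theorem 2 reduces them to polynomially many subinstances with at most $d$ bins. We convert each subinstance to Dec-Part$[d]$ by standard padding (compare [10]).

Round the capacities down to integers and cap them at $C=pW$. Add bins of capacity zero until there are $d$ bins. If the slack $\sigma$ is negative, the subinstance has no packing.

While $\sigma>0$, add an item of size $\lceil\sigma/d\rceil$ and update $\sigma$. This preserves the answer, because every packing has a bin with that much free space. After $O(d\log(dC))$ additions the slack is zero.

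Finally, add the $d$ items $3C-c_i$. No two of them fit together in a bin of capacity $3C$. So the resulting list has a perfect partition exactly when the subinstance has a packing. It has polynomially many items, each at most $3pW$. ∎

The reduction also shows that $d$ cannot be allowed to grow polynomially with $n$.

**Corollary 2.** *For every fixed $\delta>0$, Dec-SplitItem is strongly NP-hard on instances with $s\ge n-1-n^{\delta}$.*

*Proof.* Dec-Part is strongly NP-hard when $d$ is part of the input [13]. Apply Lemma 7 with $s=d^{\lceil1/\delta\rceil}$, so that $d\le n^\delta$. ∎

## 6 Conclusion and Future Directions

Partitioning with $n-2$ split items takes linear time for any number $n\ge3$ of asymmetric bins, the same bound as cut-the-line. More generally, when $s\ge1$ and $d=n-1-s$ is fixed, the decision problem has the pseudo-polynomial complexity of $d$-way partitioning. This explains the threshold found in [1, 2]: at $s=n-2$ only one bin remains, and at $s=n-3$ there are two.

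Our polynomial factor is $(mn)^{O(d^2)}$. It would be interesting to know whether $f(d)\cdot\mathrm{poly}(m,n)$ subinstances suffice in Theorem 2. Another direction is fair division with different valuations. Our exchange argument uses the fact that an item has the same size in every bin, so it does not settle the complexity of proportional allocation with $n-2$ shared items.
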